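\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tth}{\tilde\theta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Relating absorbing and hard wall boundary conditions for a run-and-tumble particle in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an interval, the exit probability of a run-and-tumble particle equals the cumulative distribution of a dual particle confined by hard walls. For active particles, this Siegmund duality has so far been limited to one dimension and to flat parallel walls. We extend it to every smooth bounded domain in any dimension, to the exit through any smooth part of the wall, and to an arbitrary force and a general stationary driving noise. The dual is still a single particle, with hard walls and reversed force, but it carries a vector whose evolution we give explicitly. At any time, the exit probability is given by the mean dipole potential of this vector, and its gradient by the mean polarisation. The proof identifies the indicator of the exit event with a winding number. For concentric and corrugated walls, the one-dimensional formula holds with an explicit weight. This weight is positive in a gently corrugated channel, whereas in a ball no formula with positive weights can exist.
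\end{abstract}

\tableofcontents

\section{Introduction}

Two questions arise whenever an active particle, such as a swimming bacterium, moves in a confined region \cite{Bechinger}. If the walls absorb it, when and where is it absorbed? If they only block it, how is it distributed, and how much of its time does it spend against them? For a run-and-tumble particle (RTP) on an interval $[a,b]$, Gu\'eneau and Touzo \cite{GT1} showed that these are the same question. Let $E_b(x,\pm,t)$ be the probability that an RTP started at $x$ with orientation $\pm$ is absorbed at $b$ by time $t$. Let $y(t)$ be an RTP with hard walls and reversed force, started at $b$ with a random orientation $\tilde\sigma$. Then
\begin{equation}\label{oneD}
E_b(x,\pm,t)=\tilde{\mathbb P}\big(y(t)\le x\,\big|\,\tilde\sigma(t)=\mp1\big).
\end{equation}

This is an instance of Siegmund duality \cite{Siegmund}, which has pathwise versions \cite{CS} and versions for stationary driving noise \cite{AS,SR}. The identity \eqref{oneD} was extended in \cite{GT2} to a large class of one-dimensional processes driven by an equilibrium Markov process. More recently it was applied to active particles in two or more dimensions between flat parallel walls \cite{BGK,Frydel}, where only the normal coordinate matters. Higher-dimensional settings, structured walls and concentric confinement are listed in \cite{BGK} as possible extensions. The difficulty is that \eqref{oneD} relies on the order of the real line. The multidimensional Siegmund dualities known to us require the dynamics to preserve a partial order, and their duals are in general set-valued \cite{BS,SS}. A general force or a curved wall provides no such order.

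The aim of this paper is to remove this restriction. The step function in \eqref{oneD} is, up to a constant, the potential of a dipole in one dimension, and in this form the duality holds in any dimension $d$. Let
\begin{equation}\label{K}
K(u)=\frac{u}{\omega_d|u|^d},\qquad \Omega_\Gamma(x)=\int_\Gamma dS(z)\,n(z)\cdot K(z-x),
\end{equation}
where $\omega_d$ is the area of the unit sphere ($\omega_1=2$) and $n$ is the outward normal. Thus $\Omega_\Gamma(x)$ is the normalised solid angle under which a part $\Gamma$ of the wall is seen from $x$. If $\Gamma$ is a whole component of the wall, we show that the probability of leaving through it by time $t$ is
\begin{equation}\label{intro}
E_\Gamma(x,t)=\Omega_\Gamma(x)-\int_\Gamma dS(z)\,\tE_z\big[\xi(t)\cdot K(y(t)-x)\big].
\end{equation}
Here $y(t)$ is a hard wall particle started at $z$, and $\xi(t)$ is a vector, initially $n(z)$, which is computed along its trajectory. If $\Gamma$ is only a window in the wall, there is one more term, due to particles released from its rim.

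Several ingredients have precedents. Pathwise time reversal is the method of \cite{CS,AS}. For reflected diffusions in a half-space, Pilipenko showed that the boundary of the image of the domain under the flow is the image of the wall \cite{Pilipenko}. Vectors that are projected at each contact with the wall appear in the heat equation for differential forms \cite{Airault,Hsu,AL} and in the derivative of the reflected Brownian flow \cite{Burdzy}. For Brownian motion, the local form of our duality reflects the classical exchange of absolute and relative boundary conditions by the Hodge star. We have not found in the literature the winding number identity, the formula \eqref{intro}, or its version for windows.

We define the exit problem in Sec.~\ref{sec:exit} and the dual particle in Sec.~\ref{sec:dual}. We prove the duality for one realisation of the noise in Sec.~\ref{sec:path}, and average it in Sec.~\ref{sec:main}. Sec.~\ref{sec:examples} treats concentric and corrugated walls, and Sec.~\ref{sec:thermal} adds thermal noise. We conclude in Sec.~\ref{sec:disc}.

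\section{Exit probability of a run-and-tumble particle in $d$ dimensions}\label{sec:exit}

Let $D\subset\mathbb R^d$ be a bounded domain with smooth boundary $\partial D$, not necessarily convex. We fix a smooth function $\phi$ which is negative in $D$, positive outside $\bar D$, and equal to the signed distance to $\partial D$ near $\partial D$. We set $n=\nabla\phi$, which on the wall is the outward unit normal.

The particle obeys
\begin{equation}\label{primal}
\dot x(t)=f\big(x(t),\theta(t)\big),\qquad x(0)=x\in D .
\end{equation}
The noise $\theta(t)$ is any stationary process with c\`adl\`ag paths in a Polish space. It need not be Markovian or reversible. We assume that $f$ and $\partial_xf$ are jointly continuous, and that
\begin{equation}\label{moment}
\mathbb E\,e^{c\Lambda(\theta(0))}<\infty\quad\text{for all }c>0,\qquad
\Lambda(\theta)=\sup_x\big(|f(x,\theta)|+|\partial_xf(x,\theta)|\big),
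\end{equation}
where the supremum is over a fixed open ball containing $\bar D$.

For an RTP, $f=F(x)+v_0\theta$, and the unit vector $\theta$ is redrawn uniformly at rate $\gamma$. We do not require $|F|<v_0$, nor that $F$ derive from a potential. Active Brownian and active Ornstein--Uhlenbeck particles also satisfy \eqref{moment}. The vector $x$ may equally be the configuration of several interacting particles, with $D$ a smooth region of configuration space.

The particle is absorbed at the first time $\tau$ at which it touches $\partial D$. Let $\Gamma$ be a compact smooth $(d-1)$-dimensional piece of $\partial D$, with a smooth rim $\partial\Gamma$ that may be empty. On the rim, $\nu$ denotes the unit vector tangent to the wall, normal to $\partial\Gamma$ and pointing out of $\Gamma$. Let also $U\subset D$ be an open set with smooth boundary and outward normal $n_U$. We want to compute
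\begin{align}
E_\Gamma(x,\theta,t)&=\mathbb P\big(\tau\le t,\ x(\tau)\in\Gamma\,\big|\,x(0)=x,\ \theta(0)=\theta\big),\\
P_U(x,\theta,t)&=\mathbb P\big(\tau>t,\ x(t)\in U\,\big|\,x(0)=x,\ \theta(0)=\theta\big).
\end{align}
As $\Gamma$, $U$ and $t$ vary, these give the joint law of the exit time and exit point, and the propagator with absorbing walls. The survival probability is $Q=P_D=1-E_{\partial D}$.

\section{Run-and-tumble particle with hard walls and its dipole}\label{sec:dual}

Let $\tth$ be the time reversal of the stationary process $\theta$, and put $g(y,r)=-f(y,\tth(r))$. The dual particle obeys
\begin{equation}\label{dual}
\dot y(r)=g(y,r)-\lambda(r)\,n(y),\qquad y\in\bar D,\qquad \lambda\ge0,\qquad \lambda=0\ \text{ when }y\in D .
\end{equation}
This is the usual frictionless hard wall: it cancels the outward component of the velocity, and the particle slides. For an RTP, $g=-F(y)+v_0\tilde\sigma$, where $\tilde\sigma=-\tth$ is again a tumbling orientation. The dual is then an RTP in the reversed force, as in \cite{GT1}.

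Below, $C$ denotes constants that depend only on $D$ and $\phi$. The next lemma is standard (see \cite{LS}), and we recall its short proof.

\begin{lemma}\label{lem:flow}
For each realisation of $\tth$, equation \eqref{dual} has a unique Lipschitz solution $y(r)=Y_{s,r}(z)$, $r\ge s$, with $y(s)=z\in\bar D$. One has $\lambda\le|g|$, and $Y_{s,r}(z)$ is Lipschitz in $(z,s,r)$ on bounded time intervals.
\end{lemma}

\begin{proof}
Replace $\lambda$ by $\max(\phi(y),0)/\epsilon$. Just outside the wall $\dot\phi=g\cdot n-\phi/\epsilon$, so $\phi\le\epsilon\sup|g|$. The forces $\lambda$ and the velocities are therefore bounded uniformly in $\epsilon$. Along a subsequence $\epsilon\to0$, the paths converge uniformly and the forces converge weakly-$*$, and the limit solves \eqref{dual}. For any solution, $\dot\phi=0$ at almost every time spent on the wall, and then $\lambda=g\cdot n\le |g|$.

Since the wall is smooth and compact, there is $\kappa\ge0$ such that $n(y)\cdot(y'-y)\le\kappa|y'-y|^2$ for $y\in\partial D$ and $y'\in\bar D$. If $D$ is convex, $\kappa=0$. Two solutions therefore satisfy
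\begin{equation}\label{lip}
\frac{d}{dr}|y-y'|\le\Big[\sup_x|\partial_xf(x,\tth(r))|+\kappa(\lambda+\lambda')\Big]\,|y-y'| .
\end{equation}
This gives uniqueness and the Lipschitz bound in $z$. The bounds in $s$ and $r$ follow because the velocity is bounded and $Y_{s,r}=Y_{s',r}\circ Y_{s,s'}$.
\end{proof}

We now attach to the particle a vector $\xi(r)$, which we call its \emph{dipole}. With $A(r)=\partial_yg(y(r),r)$, it evolves by three rules:
\begin{equation}\label{rules}
\begin{array}{ll}
\text{in the bulk:}&\dot\xi=(\tr A)\,\xi-A^{T}\xi,\\[3pt]
\text{on hitting the wall:}&\xi\to(\xi\cdot n)\,n,\\[3pt]
\text{while sliding:}&\xi=m\,n,\qquad \dot m=(\tr A-n\cdot An-\lambda\dv n)\,m .
\end{array}
\end{equation}
For a free RTP, $A=0$. The dipole is then constant in the bulk and is projected on the normal at each impact. During sliding it decays at the rate $v_0(\tilde\sigma\cdot n)\dv n$, where $\dv n$ is the sum of the principal curvatures of the wall. In one dimension $\xi$ is constant for any force.

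A trajectory may touch the wall infinitely often, so we need an integral form of \eqref{rules}. Let $\mathcal R(r,u)$ be the propagator of the bulk equation, and write $B=A-\lambda\,\partial_yn$ and $\dot n=\frac{d}{dr}n(y(r))$. For a particle released at time $s$ from $z$ with dipole $\xi_0$, we define $\xi$ by
\begin{align}
m(r)&=\xi_0\cdot n(z)+\int_s^r du\,\big[\xi\cdot\dot n+(\tr B)\,\xi\cdot n-\xi\cdot Bn\big],\label{m}\\
\xi(r)&=\begin{cases}m(c)\,\mathcal R(r,c)\,n(y(c))&\text{if $c$ is the last time in $(s,r]$ with $y(c)\in\partial D$},\\
\mathcal R(r,s)\,\xi_0&\text{if there is no such time.}\end{cases}\label{xi}
\end{align}
Inserting \eqref{xi} in \eqref{m} gives a linear Volterra equation for $m$ with bounded coefficients. It has a unique solution by Picard iteration. In the bulk, the integrand of \eqref{m} is the derivative of $\xi\cdot n$, so $m=\xi\cdot n$ at all times. On the wall $n\cdot\dot n=0$ and $(\partial_yn)n=0$. These two facts give back \eqref{rules}. The two equations also give $|\xi(r)|\le C|\xi_0|+C\int_s^r\Lambda|\xi|\,du$, and hence
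\begin{equation}\label{bound}
|\xi(t)|\le C|\xi_0|\exp\Big(C\int_s^t\Lambda(\tth(u))\,du\Big).
\end{equation}

The dipole depends on a single trajectory, but it measures the area element of a whole surface of particles driven by the same noise. For $d\ge2$, define the cross product of $d-1$ vectors by $v\cdot(J_1\times\dots\times J_{d-1})=\det(v,J_1,\dots,J_{d-1})$.

\begin{lemma}\label{lem:area}
Let $q\mapsto(z(q),s(q))\in\bar D\times[0,t)$ be smooth on an open subset of $\mathbb R^{d-1}$, where $s$ is either zero or, up to sign, one of the coordinates $q_i$. Release a particle from $z(q)$ at time $s(q)$ with the dipole
\[
\xi_0=J_1^0\times\dots\times J_{d-1}^0,\qquad J_i^0=\partial_iz-g(z,s)\,\partial_is .
\]
Then $\xi(t)=\partial_1y(t)\times\dots\times\partial_{d-1}y(t)$ for almost every $q$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Duality relation for one realisation of the noise}\label{sec:path}

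Let $G$ be a continuous map into $\mathbb R^d$ from a closed, oriented, piecewise smooth $(d-1)$-dimensional manifold $\Sigma$. For $x\notin G(\Sigma)$, let $\deg(G,x)$ be the winding number of $G$ around $x$. We use the following classical properties \cite{Federer,FG}.
\begin{itemize}
\item[(W1)] It is unchanged when $G$ and $x$ vary continuously with $x\notin G(\Sigma)$.
\item[(W2)] It vanishes if $\Sigma=\partial M$ with $M$ compact and oriented, and $G$ extends continuously to $M$ while avoiding $x$.
\item[(W3)] Suppose that $G$ is Lipschitz, and let $\xi_G=\partial_1G\times\dots\times\partial_{d-1}G$ in oriented coordinates $q$. Then, for every smooth compactly supported vector field $X$,
\[
\deg(G,x)=\int_\Sigma dq\,\xi_G\cdot K(G-x),\qquad \int dx\,\deg(G,x)\dv X(x)=\int_\Sigma dq\,\xi_G\cdot X(G).
\]
\end{itemize}

Fix $t>0$ and a realisation of $\theta$ on $[0,t]$. We drive the dual by the same noise read backwards, $\tth(r)=\theta(t-r)$. Release particles from all points of $\Gamma$ at all times, and record their final positions:
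\begin{equation}
G(z,s)=Y_{s,t}(z),\qquad (z,s)\in M=\Gamma\times[0,t].
\end{equation}
On the face $\Gamma\times\{t\}$ the map $G$ is the identity. We orient $\partial M$ so that this face has the normal $n$, and we orient $\partial U$ by $n_U$.

\begin{theorem}\label{th:path}
For every realisation of the noise,
\begin{align}
\one\{\tau\le t,\ x(\tau)\in\Gamma\}&=\deg(G|_{\partial M},x)&&\text{for all }x\in D\setminus G(\partial M),\label{pathE}\\
\one\{\tau>t,\ x(t)\in U\}&=\deg(Y_{0,t}|_{\partial U},x)&&\text{for all }x\in D\setminus Y_{0,t}(\partial U).\label{pathU}
\end{align}
\end{theorem}

\begin{proof}
Let $r_0=\max(t-\tau,0)$, and run the absorbed trajectory backwards: $p(r)=x(t-r)$ for $r\in[r_0,t]$. Then $\dot p=g(p,r)$, $p(t)=x$, and $p(r)\in D$ for $r>r_0$. So $p$ solves \eqref{dual} with $\lambda=0$. By uniqueness, any dual particle that meets $p$ follows it from then on:
\begin{equation}\label{merge}
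Y_{s,r}(z)=p(r)\ \text{ for some }r\in[r_0,t]\quad\Longrightarrow\quad Y_{s,t}(z)=x .
\end{equation}

We start with \eqref{pathU}. By \eqref{merge}, $p(r)\notin Y_{0,r}(\partial U)$ for all $r\in[r_0,t]$. By (W1), the right-hand side equals $\deg(Y_{0,r_0}|_{\partial U},p(r_0))$. If $\tau>t$, then $r_0=0$. This is then the winding number of $\partial U$ around $x(t)$, which is the indicator of $x(t)\in U$. If $\tau\le t$, then $p(r_0)$ is on the wall, and we can move it slightly outside $\bar D$ without changing the winding number. There it vanishes by (W2), because $Y_{0,r_0}$ maps $\bar U$ into $\bar D$.

For \eqref{pathE}, consider the maps $H_r(z,s)=Y_{\min(s,r),r}(z)$ from $M$ to $\bar D$. They depend continuously on $r$, with $H_t=G$, and they are the identity on $\Gamma\times\{t\}$. The rest of $\partial M$ is
\[
\Sigma'=(\Gamma\times\{0\})\cup(\partial\Gamma\times[0,t]).
\]
If $(z,s)\in\Sigma'$, then $(z,\min(s,r))\in\Sigma'$. Hence \eqref{merge} shows that $p(r)\notin H_r(\Sigma')$ for all $r\in[r_0,t]$. It follows that $\deg(H_r|_{\partial M},p(r))$ is constant as long as $p(r)\in D$.

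If $\tau>t$, we can go down to $r=0$. Since $H_0(M)=\Gamma$ does not contain $p(0)$, the winding number is zero by (W2).

If $\tau\le t$, there is a small ball around $p(r_0)=x(\tau)$ which avoids $H_r(\Sigma')$ for all $r$ close to $r_0$. By (W1), $\deg(G|_{\partial M},x)=\deg(H_{r_0}|_{\partial M},p(r))$ for $r$ slightly above $r_0$. The integer-valued function $\deg(H_{r_0}|_{\partial M},\cdot)$ vanishes outside $\bar D$ by (W2). By (W3), inside the ball it is the sum of $\Omega_\Gamma$ and of a continuous function, the integral over $\Sigma'$. If $x(\tau)\notin\Gamma$, then $\Omega_\Gamma$ is also continuous near $x(\tau)$, and the winding number is $0$. Suppose that $x(\tau)\in\Gamma$. It is not on the rim, because $\partial\Gamma\subset H_{r_0}(\Sigma')$. The solid angle $\Omega_\Gamma$ increases by one when $\Gamma$ is crossed from outside into $D$, so the winding number is $1$.
\end{proof}

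The argument uses no order on $D$. It also needs no special treatment of turning points, or of trajectories that graze the wall.

\section{Duality relation at finite time}\label{sec:main}

Start the dual at time $0$ from $z$ with dipole $\xi_0$, the noise $\tth$ being stationary. Its mean dipole potential, conditioned on the final value of the noise, is
\begin{equation}
\Psi(x,\theta,t\,|\,z,\xi_0)=\tE\big[\xi(t)\cdot K(y(t)-x)\,\big|\,\tth(t)=\theta\big].
\end{equation}
For an RTP, the condition says that the dual ends with the orientation $\tilde\sigma(t)=-\theta$. Particles released from the rim carry the initial dipole
\begin{equation}\label{eta}
\eta=(f\cdot n)\,\nu-(f\cdot\nu)\,n,\qquad f=f(z,\tth(0)).
\end{equation}
We write $dl$ for the $(d-2)$-dimensional measure on the rim.

\begin{theorem}\label{th:main}
For every $t>0$ and almost every $(x,\theta)$, with respect to the Lebesgue measure on $D$ and the stationary law of $\theta$,
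\begin{align}
E_\Gamma(x,\theta,t)&=\Omega_\Gamma(x)-\int_\Gamma dS(z)\,\Psi(x,\theta,t\,|\,z,n)+\int_0^tdu\int_{\partial\Gamma}dl(z)\,\Psi(x,\theta,u\,|\,z,\eta),\label{mainE}\\
P_U(x,\theta,t)&=\int_{\partial U}dS(z)\,\Psi(x,\theta,t\,|\,z,n_U).\label{mainU}
\end{align}
\end{theorem}

\begin{proof}
The sets excluded in Theorem~\ref{th:path} are Lipschitz images of $(d-1)$-dimensional manifolds, so they have zero volume. We write the winding number in \eqref{pathE} as the integral (W3), and identify $\xi_G$ on each face by Lemma~\ref{lem:area}.

The face $\Gamma\times\{t\}$ gives $\Omega_\Gamma(x)$. The face $\Gamma\times\{0\}$ has the opposite orientation, and gives $-\int_\Gamma dS\,\xi(t)\cdot K(y(t)-x)$ with $\xi_0=n$. For the side $\partial\Gamma\times[0,t]$, take unit vectors $e_2,\dots,e_{d-1}$ along the rim such that $(n,\nu,e_2,\dots,e_{d-1})$ is a positive orthonormal frame. Then $(\partial_s,\nu,e_2,\dots)$ is a positive frame of $M$, and $(-\partial_s,e_2,\dots)$ is a positive frame of the side. The initial dipole in Lemma~\ref{lem:area} is
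\[
g\times e_2\times\dots\times e_{d-1}=(g\cdot\nu)\,n-(g\cdot n)\,\nu ,
\]
which is \eqref{eta} with the noise taken at the release time. For $d=2$, the cross product and the orientation of the side both carry the sign $\det(n,\nu)$, and the result is the same.

The integral $\int_D dx\,|K(y-x)|$ is bounded uniformly in $y$. By \eqref{moment}, \eqref{bound} and Jensen's inequality, the dipoles have bounded expectations. Fubini's theorem therefore allows us to take the expectation conditioned on $\theta(0)=\tth(t)=\theta$. By stationarity, a particle released at time $s$ and observed at time $t$ contributes $\Psi$ at time $u=t-s$. This proves \eqref{mainE}, and \eqref{mainU} follows in the same way from \eqref{pathU}.
\end{proof}

\textit{One dimension:} For $D=(a,b)$ and $\Gamma=\{b\}$ there is no rim, $K(u)=\frac12\operatorname{sgn}u$, $\Omega_\Gamma=\frac12$ and $\xi\equiv1$. Equation \eqref{mainE} becomes $E_b=\tilde{\mathbb P}(y(t)\le x\,|\,\tth(t)=\theta)$, which for an RTP is \eqref{oneD}.

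\textit{Local form:} Define the polarisation of the dual particles as the vector-valued measure
\begin{equation}
\begin{split}
\Pi(dy)={}&\int_\Gamma dS(z)\,\tE_{z,n}\big[\xi(t);\,y(t)\in dy\,\big|\,\tth(t)=\theta\big]\\
&-\int_0^tdu\int_{\partial\Gamma}dl(z)\,\tE_{z,\eta}\big[\xi(u);\,y(u)\in dy\,\big|\,\tth(u)=\theta\big],
\end{split}
\end{equation}
where the subscripts give the initial position and dipole. Extend $E_\Gamma$ by zero outside $D$, so that \eqref{pathE} also holds outside $\bar D$ by (W2). Averaging the second formula of (W3) gives, in the sense of distributions on $\mathbb R^d$,
\begin{equation}\label{local}
\nabla E_\Gamma=\Pi-\one_\Gamma\,n\,dS .
\end{equation}
Inside $D$, the gradient of the exit probability is thus the polarisation. This replaces the one-dimensional statement that $\partial_xE_b$ is the density with hard walls. As $t\to\infty$, $E_\Gamma$ increases to the splitting probability, so $\Pi$ converges in $D$, as a distribution, to its gradient.

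\textit{Accumulation at the wall:} By \eqref{local}, $E_\Gamma$ has bounded variation in $x$. It therefore has an inner trace $E_\Gamma(z^+)$ on the wall, and the part of its gradient carried by the wall is $-E_\Gamma(z^+)\,n\,dS$. Hence
\begin{equation}\label{wall}
\Pi\big|_{\partial D}=\big[\one_\Gamma(z)-E_\Gamma(z^+,\theta,t)\big]\,n\,dS .
\end{equation}
It was observed in \cite{GT1,Frydel} that the mass stuck on a flat hard wall equals the probability of escaping from an absorbing one. Equation \eqref{wall} is the version for curved walls, and it holds locally along the wall.

If $D$ is convex and $f$ does not depend on $x$, the flow is $1$-Lipschitz by \eqref{lip}, so $|\xi|\le1$ by Lemma~\ref{lem:area}. Taking $\Gamma=\partial D$, we obtain two inequalities between measures in which the dipole no longer appears:
\begin{equation}
Q(z^+,\theta,t)\,dS\le|\partial D|\,\tilde P\quad\text{on }\partial D,\qquad |\nabla Q|\le|\partial D|\,\tilde P\quad\text{in }D .
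\end{equation}
Here $\tilde P$ is the law of $y(t)$ given $\tth(t)=\theta$, for a hard wall particle started uniformly on the wall.

\section{Concentric and corrugated walls}\label{sec:examples}

\textit{Concentric walls:} Let $D=\{R_1<|x|<R_2\}$ and let $\Gamma$ be the outer sphere, so that $\Omega_\Gamma=1$. The force need not have any symmetry. Start the dual uniformly on $\Gamma$, and give it the weight
\begin{equation}\label{weight}
w=R_2^{d-1}\,\frac{\xi(t)\cdot y(t)}{|y(t)|^d}.
\end{equation}
The average of $w$ over the starting point is the winding number of $Y_{0,t}|_\Gamma$ around the origin. By (W1), it equals one for every realisation of the noise. By Newton's theorem, the average of $K(y-x)$ over the sphere $|x|=\rho$ is $K(y)\one\{|y|>\rho\}$. Averaging \eqref{mainE} over this sphere, which we denote by a bar, we get for almost every $\rho$
\begin{equation}\label{shell}
\bar E_\Gamma(\rho,\theta,t)=\tE\big[w\,\one\{|y(t)|\le\rho\}\,\big|\,\tth(t)=\theta\big],\qquad \tE\,[w\,|\,\tth(t)=\theta]=1 .
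\end{equation}
This is \eqref{oneD} with a weight. In a ball of radius $R_2=R$, the same computation gives $\bar Q(\rho,\theta,t)=\tE[w\,\one\{|y(t)|>\rho\}\,|\,\tth(t)=\theta]$.

One might hope that a better choice of dual would remove the weight. This is impossible already for a free RTP in a ball.

\begin{proposition}\label{prop:nogo}
Consider a free RTP in a ball of radius $R$ in dimension $d\ge2$, with any tumbling rate $\gamma$ and a uniform initial orientation. Let $E(\rho,t)$ be its exit probability from radius $\rho$. For $t=(R+\epsilon)/v_0$ and $\epsilon>0$ small enough, $E(\rho,t)$ is strictly larger for all $\rho\in[0,\epsilon]$ than for all $\rho\in[2\epsilon,3\epsilon]$.
\end{proposition}

\begin{proof}
Let $t_0=R/v_0$ and $\rho\le3\epsilon$. To exit by time $t$, the particle must reach a distance $R-3\epsilon$ from its starting point. A path that tumbles before $t_0$ almost surely stays at distance strictly less than $R$ during $[0,t_0]$. A tumble in $[t_0,t]$ has probability $O(\epsilon)$. The paths with at least one tumble therefore contribute $o(1)$ as $\epsilon\to0$, uniformly in $\rho$.

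A path without tumbles exits if and only if $|x+(R+\epsilon)\theta|\ge R$. This always holds for $\rho\le\epsilon$, so there $E=e^{-\gamma t_0}+o(1)$. In general $|x+(R+\epsilon)\theta|=R+\epsilon+x\cdot\theta+O(\epsilon^2)$. For $\rho\in[2\epsilon,3\epsilon]$ this gives $E\le e^{-\gamma t_0}\,\mathbb P(\theta_1\ge-\frac12)+o(1)$, and the last probability is less than one.
\end{proof}

Thus $E(\rho,t)$ is not the cumulative distribution of any process, and the weight \eqref{weight} must take negative values.

\textit{Corrugated channel:} The weight is positive when the walls are gently curved. Write $x=(x',x_d)$ and let $D=\{h_1(x')<x_d<h_2(x')\}$, where $h_1<h_2$ are smooth and periodic with the same cell, and $|\nabla h_i|<1$. We take a free RTP, and $\Gamma$ is the upper wall. The channel is unbounded, but \eqref{local} still holds. Indeed the speed is bounded, so for a compactly supported test field we may close the channel and cut off $\Gamma$ far away without changing either side.

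Let $n_\uparrow=\pm n$ be the upward normal, defined in a thin layer along each wall. It makes an angle of less than $\pi/4$ with the vertical. By periodicity, any two of its values have a scalar product of at least some $\delta>0$. Since $A=0$, \eqref{xi} shows that $\xi=\mu\,n_\uparrow(y(c))$ for a scalar $\mu$, where $y(c)$ is the last contact point or the starting point.

We claim that $\mu>0$, as it is initially. Split $[0,t]$ into finitely many intervals, on each of which the particle either avoids the walls or stays in one layer. On an interval of the first kind, $\xi$ is constant. On one of the second kind, $|m|=|\xi\cdot n|\ge\delta|\xi|$, so \eqref{m} gives $|\dot m|\le\text{const}\,|m|$. Then $m$ does not vanish and keeps its sign, and so does $\mu$. This proves the claim, and in particular the vertical component $\xi_d$ is positive.

Now set $E_\Gamma=0$ below the channel and $E_\Gamma=1$ above it. Equation \eqref{local} becomes $\nabla E_\Gamma=\Pi$, so $E_\Gamma$ is non-decreasing in $x_d$. Start the dual at $(z',h_2(z'))$ with $z'$ uniform in the cell, and note that $dz'=\xi_d(0)\,dS$. Integrating $\partial_{x_d}E_\Gamma=\Pi_d$ up to the height $h$ and averaging over $x'$ gives, for almost every $h$,
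\begin{equation}\label{channel}
\bar E_\Gamma(h,\theta,t)=\tE\big[w\,\one\{y_d(t)\le h\}\,\big|\,\tth(t)=\theta\big],\qquad w=\frac{\xi_d(t)}{\xi_d(0)}>0 .
\end{equation}
Taking $h$ large shows that $w$ has mean one. Hence \eqref{oneD} holds as an identity between probabilities, once the law of the hard wall RTP is tilted by $w$. For flat walls $w=1$, and we recover the relation for a slab \cite{GT2,Frydel}.

\section{Comments on the duality relation with thermal noise}\label{sec:thermal}

Let us add a noise $dZ$ to \eqref{primal}, where $Z$ is a continuous process with stationary increments, independent of $\theta$. The dual is then driven in addition by $\tilde Z(r)=Z(t-r)-Z(t)$, and $\lambda\,dr$ is replaced by the increment of a local time $\ell$. We now \emph{define} $\xi(t)$ as the area element of the transported surface, that is, by the conclusion of Lemma~\ref{lem:area} with $s=0$.

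\begin{proposition}\label{prop:thermal}
Suppose that $Z$ is a Brownian motion, or that $D$ is convex. Then \eqref{mainU} holds, and so does \eqref{mainE} when $\Gamma$ has no rim.
\end{proposition}

\begin{proof}
We use the following result of \cite{LS}. In a smooth bounded domain, every continuous input path has a unique normally reflected version. This version depends continuously on the input, and its local time is bounded on compact sets of inputs.

For a given realisation, the inputs $z+\tilde Z+\int g$ lie in a compact convex set. Schauder's theorem therefore gives a solution of the dual equation. The noise cancels in the difference of two solutions, and the computation \eqref{lip} gives
\begin{equation}\label{lip2}
|y(t)-y'(t)|\le|z-z'|\exp\Big(\int_0^t\Lambda\,du+\kappa\,[\ell(t)+\ell'(t)]\Big).
\end{equation}
So the flow is unique and Lipschitz in $z$, and by compactness it is continuous in $(z,s,r)$. When there is no rim, the proof of Theorem~\ref{th:path} uses nothing more.

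It remains to check that $\xi(t)$ is integrable. By Fatou's lemma, it suffices that the exponential in \eqref{lip2} has moments of all orders, uniformly in $z$ and $z'$. If $D$ is convex, $\kappa=0$ and this follows from \eqref{moment}. If $Z$ is Brownian, so is $\tilde Z$. It\^o's formula for $\phi(y)$ then writes $\ell(t)$ as the sum of a bounded term, a term of order $\int_0^t\Lambda\,du$, and a stochastic integral with bounded integrand. Each of them has all exponential moments. We conclude as in Theorem~\ref{th:main}.
\end{proof}

For $d=1$ this covers fractional Brownian motion of any Hurst index, for which \cite{GT2} gives numerical evidence of the duality. With thermal noise we have not derived a single-trajectory rule like \eqref{rules}. For reflected Brownian motion without drift, the derivative of the flow is computed in \cite{Burdzy}.

\section{Discussion}\label{sec:disc}

We have shown that the relation between absorbing and hard walls does not depend on the order of the real line. In any smooth bounded domain, the starting points that exit through $\Gamma$ are enclosed by a surface of hard wall particles driven by the reversed noise. The winding number of this surface is a sum of contributions of single particles. This is why its average involves only one dual particle and one vector, rather than a random set. In one dimension the vector is constant, and only the position remains.

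The formula \eqref{mainE} keeps a practical feature of \eqref{oneD}: one ensemble of dual trajectories, started on $\Gamma$, gives the exit probability from all starting points at once. However, the weights are signed in general, as Proposition~\ref{prop:nogo} shows they must be, and their variance may grow with time. In particular, we do not obtain the splitting probability as a time average along one trajectory, as is possible in one dimension.

Two extensions seem natural. The first is to domains with corners, such as the configuration space of several hard-core particles, where the rules \eqref{rules} must be completed at the edges. The second is to the narrow escape problem, in which an absorbing window sits in an otherwise hard wall.

\appendix
\section{The dipole as a transported area element}\label{app}

We prove Lemma~\ref{lem:area} for a fixed realisation of $\tth$. Extend each trajectory to times before $s$ by $y=z$ and $\lambda=0$, and set
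\[
\ell(r)=\int_0^r\lambda\,du,\qquad N(r)=\phi(z)+\int_s^r n(y)\cdot g\,du .
\]
Since $|n|=1$ wherever $\lambda\neq0$, we have for $r\ge s$
\begin{equation}\label{A1}
\phi(y(r))=N(r)-\ell(r)\le0 .
\end{equation}
By Lemma~\ref{lem:flow}, $y(r)$ is locally Lipschitz in $q$, uniformly in $r$, and hence so are $N$ and $\ell$.

By the theorems of Rademacher and Fubini, almost every $q$ has the following two properties. First, $y(r)$ is differentiable at $q$ for all $r$ in a set $\mathcal T\subset(s,t]$ of full measure which contains $t$. Second, if $s$ is not constant, $\tth$ is continuous at $s(q)$. Fix such a $q$. By dominated convergence, $\partial_iN(r)$ exists for every $r\in(s,t]$ and is continuous in $r$. By \eqref{A1}, $J_i=\partial_iy$ and $k_i=\partial_i\ell$ exist on $\mathcal T$, and there
\begin{equation}\label{A2}
n\cdot J_i+k_i=\partial_iN .
\end{equation}

\textit{The linearised equation:} We differentiate $y(r)=z+\int_s^rg\,du-\int_0^rn(y)\,d\ell$. Let a superscript $h$ denote a shift of $q_i$ by $h$. Integrating by parts, the increment of the last integral is
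\[
\int_0^r\big[n(y^h)-n(y)\big]\lambda^h\,du+n(y(r))\big[\ell^h(r)-\ell(r)\big]-\int_0^r\dot n\,\big[\ell^h-\ell\big]\,du .
\]
After division by $h$, the brackets in the two integrals converge boundedly and almost everywhere. Moreover $\lambda^h\to\lambda$ weakly-$*$, because these functions are bounded and their primitives converge uniformly. We obtain, for $r\in\mathcal T$,
\begin{equation}\label{A3}
V_i(r):=J_i+k_i\,n=J_i^0+\int_s^r(BJ_i+k_i\dot n)\,du .
\end{equation}
The right-hand side extends $V_i$ to a Lipschitz function on $[s,t]$.

\textit{Equation \eqref{m}:} Put $\hat\xi=J_1\times\dots\times J_{d-1}$ on $\mathcal T$, and $\hat m=\det(n,V_1,\dots,V_{d-1})$ on $[s,t]$. The function $\hat m$ is Lipschitz, equals $\hat\xi\cdot n$ on $\mathcal T$, and starts from $\xi_0\cdot n(z)$. Its derivative is, almost everywhere,
\[
\det(\dot n,V_1,\dots,V_{d-1})+\sum_i\det(n,J_1,\dots,BJ_i+k_i\dot n,\dots,J_{d-1}).
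\]
The first term equals $\hat\xi\cdot\dot n+\sum_ik_i\det(\dot n,J_1,\dots,n,\dots,J_{d-1})$, with $n$ in the place of $J_i$. By antisymmetry, all the terms containing $k_i$ cancel. Applying $B$ to each column of a determinant in turn and summing multiplies it by $\tr B$. The derivative of $\hat m$ is therefore $\hat\xi\cdot\dot n+(\tr B)\,\hat\xi\cdot n-\hat\xi\cdot Bn$, as in \eqref{m}.

\textit{Equation \eqref{xi}:} Let $r\in\mathcal T$, and suppose that there is a last contact time $c\in(s,r]$. Take $u\in\mathcal T\cap[c,r]$. For all parameters near $q$, \eqref{A1} gives $\ell(u)\ge\ell(c)\ge N(c)$, and both inequalities are equalities at $q$. So $\ell(u)-N(c)$ has a minimum at $q$, and $k_i(u)=\partial_iN(c)$ does not depend on $u$.

Near the wall $|n|=1$, so \eqref{A2} reads $n\cdot V_i=\partial_iN$ at the times of $\mathcal T$ close to $c$. By continuity this also holds at $c$. On $\mathcal T\cap[c,r]$, therefore, $J_i$ coincides with the Lipschitz function $V_i-\partial_iN(c)\,n$. By \eqref{A3}, this function solves $\dot J_i=AJ_i$, and its value at $c$ is the projection of $V_i(c)$ on the tangent plane. The cross product of these tangent vectors is $\hat m(c)\,n(y(c))$. When $\dot J_i=AJ_i$, the cross product obeys the bulk equation in \eqref{rules}. This gives the first line of \eqref{xi}.

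If there is no contact in $(s,r]$, then $\ell(u)=0$ is minimal at $q$ for $u\le r$. Hence $k_i=0$, and $J_i=V_i$ solves $\dot J_i=AJ_i$ starting from $J_i^0$. This gives the second line.

Thus $\hat m$ solves the same Volterra equation as $m$. It follows that $\hat m=m$ and, since $t\in\mathcal T$, that $\hat\xi(t)=\xi(t)$. \qed

\end{document}
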